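# A short proof of well-posedness for the linearized plasma–vacuum interface problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Secchi–Trakhinin theorem that the linearized plasma–vacuum interface problem of ideal compressible MHD is well posed in conormal Sobolev spaces when the two magnetic fields are not collinear. After a reflection, plasma and vacuum form one symmetric system, whose boundary flux is the normal velocity times the defect in the pressure balance. Existence then follows from a Galerkin argument for one scalar function on the interface. No regularized equations, dual problem or fixed point are used.

## 1. Known results and what is new

Trakhinin [T] proved an a priori estimate for this problem under the non-collinearity condition and left existence open. Secchi and Trakhinin proved well-posedness in [ST1] and used it for the nonlinear problem in [ST2]. Their proof has five parts:

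- a regularization of the vacuum equations by Maxwell's equations, with specially chosen boundary conditions;
- a secondary symmetrization, with a proof that it is equivalent;
- estimates of the boundary terms, uniform in the regularization parameter;
- a fixed point argument for the front;
- a singular limit.

A second proof is due to Secchi, Trakhinin and Wang [STW1]. These are the two proofs of linear existence listed in the 2026 account in [STW2, §1]. With surface tension, Trakhinin and Wang [TW] solve the linearized problem by regularization and duality. I did not have access to the text of [STW1], so my direct comparison is with [ST1] and with the method of [TW].

**What is new** is the proof, which rests on two ideas.

1. Reflect the vacuum onto the plasma side. Modulo fields orthogonal to gradients, the vacuum field obeys an evolution equation that forms a symmetric system with the plasma equations. The usual energy inequality applies, and no boundary term is left to estimate (§5).
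2. Prescribe the normal velocity $g$ on the interface. The problem then decouples, and every equation except the pressure balance can be solved exactly. Impose that balance by Galerkin's method in $g$ (§6).

The use of the two normal magnetic fields to control the front (§4) comes from [T]. The tools in §3 are classical. We prove all of these, so only textbook facts are assumed.

The proof also allows arbitrary sources, gives uniqueness directly in the $H^1$ class, and never extends the basic state beyond $[0,T]$.

## 2. The theorem

Write $x=(x_1,x')$, $\Omega=\{x_1>0\}\subset\mathbb R^3$, $\Gamma=\partial\Omega$, and
$$Q^\pm=(-\infty,T)\times\{\pm x_1>0\},\qquad \omega=(-\infty,T)\times\Gamma .$$
The divergence in $x'$ is $\operatorname{div}'$. **All unknowns and sources vanish for $t<0$**, so coefficients matter only for $0\le t\le T$.

### The basic state

The basic state consists of $\hat U=(\hat q,\hat v,\hat H,\hat S)$ on $Q^+$, a field $\hat{\mathcal H}$ on $Q^-$, and a front $\hat\varphi$. The front is straightened by $\hat\Phi=(x_1+\hat\Psi,x')$. Here $J=1+\partial_1\hat\Psi\ge\frac12$, and $\hat\Psi=\hat\varphi$, $J=1$ on $\omega$. Put
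$$
\eta=\begin{pmatrix}1&-\partial_2\hat\Psi&-\partial_3\hat\Psi\\0&J&0\\0&0&J\end{pmatrix},\qquad
M=J\eta^{-T}\eta^{-1},\qquad \nabla^\Phi=J^{-1}\eta^T\nabla,
$$
$$
\hat h=\eta\hat H,\qquad b=\hat h/J,\qquad w=(\eta\hat v-\partial_t\hat\Psi\,e_1)/J,
$$
$$
D=\partial_t+w\cdot\nabla,\qquad \mathcal Th=Dh-(h\cdot\nabla)w+h\operatorname{div}w .
$$
Thus $\nabla^\Phi$ is the physical gradient and $D$ is the material derivative. In this notation, the setting of [ST1, §2.1] and the non-collinearity condition give:

- **(H1)** $\hat U,\ \partial_1\hat U,\ \hat{\mathcal H},\ \nabla_{t,x}\hat\Psi$ are bounded in $W^{2,\infty}$ by a constant $K$. The density satisfies $\hat\rho\ge\rho_0>0$ and $\hat\rho_p\ge\rho_1>0$.
- **(H2)** $\mathcal T\hat h=0$ (the induction equation), $\operatorname{div}\hat h=0$, $\nabla^\Phi\times\hat{\mathcal H}=0$ and $\nabla^\Phi\cdot\hat{\mathcal H}=0$.
- **(H3)** On $\omega$, $\ w_1=\hat h_1=(\eta\hat{\mathcal H})_1=0$ and $|\hat H\times\hat{\mathcal H}|\ge\delta>0$.

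### The linearized problem

Let $\rho=\rho(p,S)$ with $p=q-|H|^2/2$, and $\kappa=\rho_p/\rho$. Let $D_v$ be $D$ with $v$ in place of $\hat v$. The symmetric MHD operator has the rows
$$
\begin{aligned}
\mathbb P_q&=\kappa(D_vq-H\cdot D_vH)+\nabla^\Phi\!\cdot v,&
\mathbb P_v&=\rho D_vv-(H\cdot\nabla^\Phi)H+\nabla^\Phi q,\\
\mathbb P_H&=D_vH-(H\cdot\nabla^\Phi)v-\kappa H(D_vq-H\cdot D_vH),&
\mathbb P_S&=D_vS .
\end{aligned}
$$
Linearize at $\hat U$ with $\hat\Psi$ fixed. Take as unknown $U=(q,u,h,S)$, where $u=\eta v$ and $h=\eta H$, and multiply the rows by $J,\ J\eta^{-T},\ J\eta^{-T},\ J$. (This normalization of the rows does not affect the theorem.) Call the result $L$. Up to zero-order terms with $W^{1,\infty}$ coefficients,
$$
LU=\begin{pmatrix}
J\hat\kappa\,(Dq-Mb\cdot Dh)+\operatorname{div}u\\
\hat\rho MDu-M(b\cdot\nabla)h+\nabla q\\
MDh-M(b\cdot\nabla)u-J\hat\kappa\,(Dq-Mb\cdot Dh)Mb\\
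JDS
\end{pmatrix}.\tag{1}
$$

Set $\mathfrak h=\eta\mathcal H$ and $\mathfrak H=M\mathfrak h$. On $\omega$ set
$$k=(0,\hat{\mathcal H}_2,\hat{\mathcal H}_3),\qquad \beta=\partial_1(\eta\hat v)_1=(\eta\,\partial_1\hat v)_1=\partial_1w_1 .$$
By (H1), $\beta\in W^{2,\infty}(\omega)$. The problem of [ST1], with source $F=(F_q,F_u,F_h,F_S)$, is
$$LU=F\quad\text{in }Q^+,\tag{P1}$$
$$\operatorname{curl}\mathfrak H=0,\quad\operatorname{div}\mathfrak h=0\quad\text{in }Q^-,\qquad \mathfrak h_1=\operatorname{div}'(k\varphi)\quad\text{on }\omega,\tag{P2}$$
$$D\varphi-\beta\varphi=u_1\quad\text{on }\omega,\tag{P3}$$
$$R:=q-\hat{\mathcal H}\cdot\mathcal H+(\partial_1\hat q-\hat{\mathcal H}\cdot\partial_1\hat{\mathcal H})\varphi=0\quad\text{on }\omega.\tag{P4}$$

### Norms

Let $Z_0=\partial_t$, $Z_1=\sigma(x_1)\partial_1$, $Z_2=\partial_2$, $Z_3=\partial_3$. Here $\sigma$ is smooth and nondecreasing, equal to $x_1$ near $0$ and to $1$ for large $x_1$. For $\gamma\ge1$ put $z_\gamma=e^{-\gamma t}z$ and
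$$
\|z\|=\|z_\gamma\|_{L^2},\qquad
\|z\|_*^2=\gamma^2\|z\|^2+\sum_{j\ne1}\|Z_jz_\gamma\|_{L^2}^2,\qquad
\|z\|_{\tan}^2=\|z\|_*^2+\|Z_1z\|^2 .
$$
The last norm defines $H^1_{\tan}(Q^+)$. Let $\|z\|_m$ and $|z|_s$ be the norms of $z_\gamma$ in $H^m_\gamma(Q^\pm)$ and $H^s_\gamma(\omega)$. These are the restrictions of the Sobolev spaces with Fourier weight $(\gamma^2+|\xi|^2)^{s/2}$.

We use the following standard facts, all uniform in $\gamma$. Functions in $W^{1,\infty}$ are multipliers for $|\cdot|_{1/2}$, and
$$
|z|_{1/2}\le C\|z\|_1,\qquad
\gamma^{1/2}|\varphi|_1\le|\varphi|_{3/2}\le C\big(\gamma|\varphi|_{1/2}+|\nabla_{t,x'}\varphi|_{1/2}\big).\tag{2}
$$
Each $\varphi\in H^{3/2}(\omega)$ has a lifting $\Psi$ to $Q^+$, vanishing for $t<0$, with
$$\Psi|_\omega=\varphi,\qquad\|\Psi\|_2\le C|\varphi|_{3/2}.\tag{3}$$
For example, take $\Psi_\gamma=e^{-\gamma x_1}\int\chi(y)\,\varphi_\gamma((t,x')-x_1y)\,dy$, where $\chi\in C_c^\infty(\{y_0>0\})$ has integral $1$, and use Plancherel's theorem.

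**Theorem.** *Assume (H1)–(H3). There are $\gamma_0$ and $C$, depending only on $K,\delta,\rho_0,\rho_1$ and the equation of state, such that the following holds for all $\gamma\ge\gamma_0$ and $F\in H^1_{\tan}(Q^+)$.*

**(a)** *Problem (P1)–(P4) has a unique solution $(U,\mathcal H,\varphi)\in H^1_{\tan}(Q^+)\times H^1(Q^-)\times H^1(\omega)$, and*
$$
\|U\|_{\tan}+\|\mathcal H\|_1+|(q,u_1,\mathcal H)|_{1/2}+|\varphi|_{3/2}\le\frac C\gamma\|F\|_{\tan}.\tag{4}
$$

**(b)** *If $F_h=0$, or if $\operatorname{div}h=0$, then also $|h_1|_{1/2}\le C\gamma^{-1}\|F\|_{\tan}$.*

**(c)** *The constraints*
$$\operatorname{div}h=0\ \text{ in }Q^+,\qquad h_1=\operatorname{div}'(\hat h\varphi)=\hat h\cdot\nabla\varphi-\varphi\,\partial_1\hat h_1\ \text{ on }\omega\tag{5}$$
*hold exactly when the source $G$ of the linearized induction equation (12) is divergence free and tangent to $\Gamma$. In particular, they hold when that equation is homogeneous.*

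This contains the main theorem of [ST1]. There the problem is posed after a reduction that removes the magnetic source, and under the constraints (5), so (b) applies. Squaring the bounds in (a) and (b), multiplying by $\gamma$ and using (2) gives their estimate:
$$
\gamma\big(\|U\|_{\tan}^2+\|\mathcal H\|_1^2+|(q,u_1,h_1)|_{1/2}^2+|\mathcal H|_{1/2}^2\big)+\gamma^2|\varphi|_1^2\le\frac C\gamma\|F\|_{\tan}^2 .
$$

Some condition is necessary in (b). Take a constant state with $\hat v=0$, $\hat H=e_2$, $\hat{\mathcal H}=e_3$, $\hat\Psi=0$. Let $h_1=\theta(t,x')e^{-nx_1}$ with $\theta\in C_c^\infty$, and let all other unknowns vanish. This solves the problem with $\|F\|_{\tan}=O(n^{-1/2})$, but the trace of $h_1$ is $\theta$.

From now on $\gamma$ is large, and $c,C>0$ do not depend on it.

## 3. Symmetric systems

An operator is in *normal form* if it equals
$$\mathcal L=\mathcal E\partial_1+\sum_{j=0}^3B_jZ_j+B,$$
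where $B_j,B\in W^{1,\infty}$, the $B_j$ are symmetric, and $B_0\ge c$. The matrix $\mathcal E$ is either $0$ or the constant symmetric matrix with $\mathcal EV\cdot V=2V^{(1)}V^{(2)}$, where $V^{(1)},V^{(2)}$ are the first two components of $V$.

Since $w_1,b_1\in W^{2,\infty}$ vanish on $\omega$, we have $w_1/\sigma,\ b_1/\sigma\in W^{1,\infty}$. So by (1), $L$ is in normal form, with $\mathcal EU\cdot U=2qu_1$. So is $\mathcal T$, with $\mathcal E=0$.

Let $V\in H^1_{\tan}$ and $\mathcal LV\in L^2$. The equation gives
$$\|\mathcal EV\|_1\le C(\|V\|_{\tan}+\|\mathcal LV\|),\tag{6}$$
so $\mathcal EV$ has a trace. Put $\mathcal L_\gamma=\mathcal L+\gamma B_0$, so that $(\mathcal LV)_\gamma=\mathcal L_\gamma V_\gamma$. Integrating by parts and dropping the nonnegative term at $t=T$, we get
$$
c\gamma\|V_\gamma\|_{L^2}^2\le(\mathcal L_\gamma V_\gamma,V_\gamma)_{L^2}+\tfrac12\int_\omega\mathcal EV_\gamma\cdot V_\gamma.\tag{7}
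$$

Let $\mathcal D$ be the space of $g$ such that $g_\gamma\in C_c^\infty((0,T]\times\mathbb R^2)$ and $g_\gamma$ is independent of $t$ near $t=T$. For $r\in L^2(\omega)$ and $g\in\mathcal D$, define
$$\mathcal B(r,g)=\int_\omega r_\gamma\,(\gamma^2-\Delta_{t,x'})g_\gamma .$$
This is the $H^1_\gamma(\omega)$ inner product with all derivatives placed on $g$. Call a pair $(r,g)$ *orthogonal* if either $r=0$, or $g\in\mathcal D$ and $\mathcal B(r,g)=0$.

**Lemma 1.** *Let $\mathcal L$ be in normal form, and let $\mathcal LV=F+\Xi$ with $V,F\in H^1_{\tan}$ and $\Xi\in L^2$. Suppose $V(t)\in\mathcal S$ and $\Xi(t)\in\mathcal S^\perp$, where $\mathcal S$ is a closed subspace of $L^2(\Omega)$ invariant under translations in $x'$.*

1. *If $\mathcal E=0$, or if the traces $(V^{(1)},V^{(2)})$ are orthogonal, then $\gamma\|V\|_*\le C(\|F\|_{\tan}+\|V\|_{\tan})$.*
2. *If $\Xi=0$, then $\gamma\|Z_1V\|\le C(\|F\|_{\tan}+\|V\|_{\tan})$.*

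*Proof.* For small $s>0$, let $\tau$ be the flow of $Z_j$ at time $-s$, and put $Z_j^sz=(z-z\circ\tau)/s$. Composition with $\tau$ commutes with every $Z_i$. It commutes with $\partial_1$ if $j\ne1$, and does so up to a factor $1+O(s)$ if $j=1$. Since the coefficients are Lipschitz,
$$\|[\mathcal L_\gamma,Z_j^s]V_\gamma\|_{L^2}\le C\|V\|_{\tan}\qquad(j\neq1).$$
For $j=1$ there is an additional term $C\|\mathcal E\partial_1V\|$.

For part 2, apply (7) to $Z_1^sV_\gamma$. The boundary term vanishes because $\tau$ fixes $\omega$ pointwise. Use (6) and let $s\to0$.

For part 1, apply (7) to $\gamma V_\gamma$ and to $Z_j^sV_\gamma$ for $j=0,2,3$, and add. The terms containing $\Xi$ vanish, because these difference quotients preserve membership in $\mathcal S$ and $\mathcal S^\perp$. If $\mathcal E\ne0$ and $(r,g)$ are the two traces, the boundary terms sum to
$$\int_\omega\Big(\gamma^2r_\gamma g_\gamma+\sum_{j\ne1}Z_j^sr_\gamma\,Z_j^sg_\gamma\Big).$$
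This is zero if $r=0$. If $g\in\mathcal D$, move the difference quotients onto $g_\gamma$. No term arises at $t=T$, since $Z_0^sg_\gamma=0$ near $T$. The sum therefore tends to $\mathcal B(r,g)=0$. In the limit,
$$c\gamma\|V\|_*^2\le C(\|F\|_{\tan}+\|V\|_{\tan})\|V\|_*.\qquad\square$$

The next lemma is the classical fixed-wall theorem (see [LP], [R]). It involves neither the vacuum nor the front. The appendix proves it in the form stated.

**Lemma 2.** *Let $\mathcal L$ be in normal form and $F\in H^1_{\tan}$. There is a unique $V\in H^1_{\tan}$ with $\mathcal LV=F$ and $V^{(2)}|_\omega=0$. If $\mathcal E=0$, the boundary condition is omitted.*

## 4. The front

A *partial solution* is a triple $(U,\mathcal H,\varphi)\in H^1_{\tan}(Q^+)\times H^1(Q^-)\times H^1(\omega)$ satisfying (P1)–(P3). Its pressure defect $R$, defined in (P4), need not vanish. Put
$$\mathcal N=\|U\|_{\tan}+\|\mathcal H\|_1+\gamma^{-1}\|F\|_{\tan}.$$
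By (6),
$$\|(q,u_1)\|_1\le C\mathcal N.\tag{8}$$

**Lemma 3.** *Every partial solution satisfies*
$$|\varphi|_{3/2}\le C\mathcal N.\tag{9}$$

*Proof.* **The induction equation.** For a vector field $y$ and a scalar $\zeta$, the product rule gives
$$\mathcal Ty\cdot\nabla\zeta+y\cdot\nabla D\zeta=(D+\operatorname{div}w)(y\cdot\nabla\zeta).\tag{10}$$
Let $y\in H^1_{\tan}$, and let $\zeta\in W^{2,\infty}$ have bounded support in $x$. Since $w_1=O(\sigma)$, integration gives
$$\frac d{dt}\int_\Omega y\cdot\nabla\zeta=\int_\Omega\big(\mathcal Ty\cdot\nabla\zeta+y\cdot\nabla D\zeta\big).\tag{11}$$

Write $\mathcal T_v$ for $\mathcal T$ with $v$ in place of $\hat v$. Then
$$\eta(\mathbb P_H+H\mathbb P_q)=\eta\big(D_vH-(H\cdot\nabla^\Phi)v+H\,\nabla^\Phi\!\cdot v\big)=\mathcal T_v(\eta H).$$
The last equality is the usual change of variables in the induction equation. It follows from (10) for $\mathcal T_v$, with $y=\eta H$ and $\zeta=\hat\Phi_i$, because $D_v\hat\Phi_i=v_i$ and $\eta H\cdot\nabla\hat\Phi_i=JH_i$.

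Now linearize. The variation of $w$ is $u/J$, and $\operatorname{div}\hat h=0$, so
$$
\mathcal Th=\operatorname{curl}(u\times b)+G,\qquad G=M^{-1}F_h+bF_q+\mu h,\tag{12}
$$
where $\mu=\mathbb P_q(\hat U)\in W^{1,\infty}$.

**Conservation of flux.** Let $\zeta$ solve $D\zeta=0$, with a prescribed value in $C_c^\infty(\overline\Omega)$ at some time. By (10) and (H2), $m=\hat h\cdot\nabla\zeta$ satisfies $(D+\operatorname{div}w)m=0$. On $\omega$ we have $\operatorname{div}w=\operatorname{div}'w+\beta$ and $\hat h=b$. Hence (P3) gives
$$
\frac d{dt}\int_\Gamma\varphi m=\int_\Gamma(D\varphi-\beta\varphi)m=\int_\Gamma u_1\,b\cdot\nabla\zeta=\int_\Omega\operatorname{curl}(u\times b)\cdot\nabla\zeta .
$$
The last step is Green's formula. It applies because $u_1$ and $b_1u$ are in $H^1$, and $b_1u$ has zero trace. With (11) and (12) we obtain
$$
\frac d{dt}\Big(\int_\Omega h\cdot\nabla\zeta-\int_\Gamma\varphi\,\hat h\cdot\nabla\zeta\Big)=\int_\Omega G\cdot\nabla\zeta.\tag{13}
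$$
The bracket is zero at $t=0$, and its vanishing for all $\zeta$ is the weak form of (5).

Use Lemma 2 to solve $\mathcal T\tilde h=G$. Lemma 1 gives $\|\tilde h\|_{\tan}\le C\gamma^{-1}\|G\|_{\tan}\le C\mathcal N$. The field $\bar h=h-\tilde h$ satisfies $\mathcal T\bar h=\operatorname{curl}(u\times b)$, so (13) holds for it with right side zero. Thus $\bar h$ satisfies (5). In particular $\operatorname{div}\bar h=0$, which gives $\|\bar h_1\|_1\le C\mathcal N$.

**Non-collinearity.** On $\omega$ we now have
$$
b\cdot\nabla\varphi=\bar h_1-\varphi\operatorname{div}'b,\qquad
k\cdot\nabla\varphi=\mathfrak h_1-\varphi\operatorname{div}'k,\qquad
D\varphi=u_1+\beta\varphi .
$$
Moreover $\hat H\times\hat{\mathcal H}=(b_2k_3-b_3k_2)(1,-\partial_2\hat\varphi,-\partial_3\hat\varphi)$. By (H3) we can solve these three equations for $\nabla_{t,x'}\varphi$, with coefficients in $W^{1,\infty}$. Hence
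$$|\nabla_{t,x'}\varphi|_{1/2}\le C(\mathcal N+|\varphi|_{1/2}).$$
Finally, the formula $\varphi_\gamma(t)=\int_0^\infty e^{-\gamma s}(\partial_t\varphi)_\gamma(t-s)\,ds$ gives $\gamma|\varphi|_{1/2}\le|\partial_t\varphi|_{1/2}$. For large $\gamma$, (9) follows from (2). $\square$

## 5. Plasma and vacuum as one symmetric system

### Reflecting the vacuum

Let $\iota=\operatorname{diag}(-1,1,1)$. For $x\in\Omega$ define
$$
X=\iota\,\mathfrak H(t,\iota x),\quad A=\iota M^{-1}(t,\iota x)\,\iota,\quad
k=(0,\hat{\mathcal H}_2,\hat{\mathcal H}_3)(t,\iota x),\quad f=\hat{\mathcal H}_1(t,\iota x).
$$
Then $A,k,f\in W^{2,\infty}$, and $A$ is symmetric and uniformly positive. Problem (P2) becomes
$$\operatorname{curl}X=0,\qquad\operatorname{div}(AX)=0,\qquad(AX)_1|_\omega=-\operatorname{div}'(k\varphi).$$
The first two equations express $\partial_1X_2$, $\partial_1X_3$ and $\partial_1(AX)_1$ through derivatives in $x'$. Since $A_{11}\ge c$,
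$$\|X\|_1\le C\|X\|_*.\tag{14}$$

Let $\mathcal G$ be the space of curl-free fields in $L^2(\Omega)^3$. It is the closure of $\nabla C_c^\infty(\overline\Omega)$. Write $y\equiv y'$ if $y(t)-y'(t)\in\mathcal G^\perp$ for almost every $t$. Taking $\zeta$ independent of $t$ in (11) shows that
$$y\in H^1,\quad y\equiv0\quad\Longrightarrow\quad\mathcal Ty\equiv0.\tag{15}$$

In $Q^-$, the curl condition in (H2) gives $\eta^T\nabla\hat{\mathcal H}_1=\partial_1\hat{\mathcal H}$. The divergence condition then gives
$$
M^{-1}\nabla\hat{\mathcal H}_1=J^{-1}\eta\,\partial_1\hat{\mathcal H}
=(-\partial_2\hat{\mathcal H}_2-\partial_3\hat{\mathcal H}_3,\ \partial_1\hat{\mathcal H}_2,\ \partial_1\hat{\mathcal H}_3).
$$
Take the scalar product of the first identity with $\hat{\mathcal H}$ on $\omega$, and reflect the second. This yields
$$\hat{\mathcal H}\cdot\partial_1\hat{\mathcal H}=k\cdot\nabla f\ \text{ on }\omega,\qquad A\nabla f=e_1\operatorname{div}k-\partial_1k\ \text{ in }Q^+.\tag{16}$$

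For a scalar $z\in H^1$, put
$$\mathcal Kz=k\,\partial_1z-e_1\,(k\cdot\nabla z).$$
By (16), $\mathcal Kz-zA\nabla f=\partial_1(kz)-e_1\operatorname{div}(kz)$. Integration by parts gives
$$\int_\Omega(\mathcal Kz-zA\nabla f)\cdot\nabla\zeta=-\int_\Gamma z\,k\cdot\nabla\zeta.\tag{17}$$
The weak form of the reflected problem is $X(t)\in\mathcal G$ and $\int_\Omega AX\cdot\nabla\zeta=-\int_\Gamma\varphi\,k\cdot\nabla\zeta$. So if $\Psi$ is the lifting (3) of $\varphi$, then (P2) is equivalent to
$$X(t)\in\mathcal G,\qquad A(X+\Psi\nabla f)\equiv\mathcal K\Psi.\tag{18}$$
On $\omega$ we have $\hat{\mathcal H}\cdot\mathcal H=k\cdot X$. By (16), the defect $R$ is therefore the trace of
$$\tilde R=q-k\cdot(X+\Psi\nabla f)+\Psi\,\partial_1\hat q.\tag{19}$$
Adding $\Psi\nabla f$ undoes Alinhac's good unknown [A] in the vacuum. This is why two derivatives of $\hat{\mathcal H}$ suffice below.

### The estimate

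**Proposition 4.** *If the pair $(R,u_1|_\omega)$ of a partial solution is orthogonal, then $\mathcal N\le C\gamma^{-1}\|F\|_{\tan}$. Consequently (4) holds.*

*Proof.* **Step 1: the vacuum unknown.** Let $\Pi$ be the orthogonal projection onto $\mathcal G^\perp$. Split
$$X+\Psi\nabla f=W+Y,\qquad Y=\Pi(\Psi\nabla f),\qquad W(t)\in\mathcal G.$$
For $j\ne1$, the projection $\Pi$ commutes with $Z_j$ and annihilates $\nabla(\Psi Z_jf)$. Thus
$$Z_jY=\Pi\big((Z_j\Psi)\nabla f-(Z_jf)\nabla\Psi\big),$$
and so $\gamma\|Y\|_*+\|Z_jY\|_*\le C\|\Psi\|_2$. The equations $\operatorname{div}Y=0$ and $\operatorname{curl}Y=\nabla\Psi\times\nabla f$ express $\partial_1Y$ through $\partial_2Y$, $\partial_3Y$ and $\nabla\Psi\times\nabla f$. They bound first $\|\partial_1Y\|_*$ and then $\|\partial_1^2Y\|$ by $C\|\Psi\|_2$. With (3) and Lemma 3,
$$\|\Psi\|_2+\|Y\|_2+\|W\|_1\le C\mathcal N,\qquad\|\Psi\|_1+\|Y\|_1\le C\mathcal N/\gamma.\tag{20}$$
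Below, $O(\mathcal N)$ denotes a term whose $\|\cdot\|_1$ norm is at most $C\mathcal N$.

**Step 2: an evolution equation for $W$.** By (15), we may apply $\mathcal T$ to the relation $A(W+Y)\equiv\mathcal K\Psi$. Since $A,k,w\in W^{2,\infty}$, (20) gives
$$A\,DW\equiv\mathcal KD\Psi+O(\mathcal N).$$
Extend $\beta$ independently of $x_1$, and put $z=D\Psi-\beta\Psi-u_1$. Then $z=O(\mathcal N)$ by (8), and $z|_\omega=0$ by (P3). So (17) gives $\mathcal Kz\equiv zA\nabla f=O(\mathcal N)$. Also $\mathcal K(\beta\Psi)=O(\mathcal N)$. We may therefore replace $D\Psi$ by $u_1$:
$$A\,DW-k\,\partial_1u_1+e_1(k\cdot\nabla u_1)=\Xi+O(\mathcal N),\qquad\Xi(t)\in\mathcal G^\perp.\tag{21}$$

**Step 3: symmetry.** Let $q'=q-k\cdot Y+\Psi\,\partial_1\hat q$ and $U'=(q',u,h,S)$. By (H1) and (20), $LU'=F+O(\mathcal N)$. Since $\operatorname{curl}W=0$, we have $k\cdot\nabla W_1-k\cdot\partial_1W=0$. Add this zero to the row of $u_1$, whose coordinate vector we denote by $\mathbf e$:
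$$LU'+\mathbf e\,(-k\cdot\partial_1W+k\cdot\nabla W_1)=F+O(\mathcal N).\tag{22}$$

The coupling terms in (21) and (22) have transposed coefficient matrices. So (21)–(22) is a symmetric system for $(U',W)$, with a positive coefficient of $\partial_t$. Apart from multiples of $Z_1$, the coefficient of $\partial_1$ has the quadratic form
$$2u_1(q'-k\cdot W)=2u_1\tilde R .$$
Substitute $q'=\tilde R+k\cdot W$. To keep the symmetry, add $k$ times the first row of (22) to (21). We obtain a system in normal form,
$$\mathcal LV=F'+(0,\Xi),\qquad V=(\tilde R,u,h,S,W),$$
with $\|V\|_{\tan}\le C\mathcal N$ and $\|F'\|_{\tan}\le C(\|F\|_{\tan}+\mathcal N)$.

**Step 4: the energy inequality.** The first two components of $V$ have the traces $R$ and $u_1|_\omega$. Apply Lemma 1(1) to $V$, with $\mathcal S=L^2(\Omega)^8\times\mathcal G$, and apply Lemma 1(2) to $LU=F$. This gives
$$\|V\|_*+\|Z_1U\|\le C\gamma^{-1}(\|F\|_{\tan}+\mathcal N).$$
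Now $X=W+Y-\Psi\nabla f$ and $q=\tilde R+k\cdot(W+Y)-\Psi\,\partial_1\hat q$. By (14) and (20),
$$\|U\|_*+\|\mathcal H\|_1\le C\|V\|_*+C\mathcal N/\gamma .$$
Hence $\mathcal N\le C\gamma^{-1}(\|F\|_{\tan}+\mathcal N)$, and the last term is absorbed for large $\gamma$. Estimate (4) follows from (2), (8) and (9). $\square$

## 6. Proof of the theorem

A solution of (P1)–(P4) has $R=0$. Proposition 4 therefore gives (4) and uniqueness. For existence, fix one $\gamma\ge\gamma_0$. The spaces do not depend on $\gamma$, because all functions are supported in $0\le t\le T$.

**Partial solutions with prescribed normal velocity.** Given $g\in\mathcal D$, solve three standard problems.

1. Solve $LU=F$ with $u_1|_\omega=g$. This is Lemma 2, after subtracting $e^{-x_1}g\,\mathbf e$.
2. Solve $D\varphi-\beta\varphi=g$ along characteristics. The solution lies in $W^{2,\infty}$ and has bounded support, so it has a lifting $\Psi\in H^2$.
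3. Solve (18) for $X$ by the Lax–Milgram lemma in $L^2(0,T;\mathcal G)$. The datum $\mathcal K\Psi-\Psi A\nabla f$ is in $H^1$. Difference quotients in $(t,x')$ give $\|X\|_*<\infty$, and (14) gives $X\in H^1$.

The result is a partial solution that depends linearly on $(F,g)$. Denote its defect by $R[F,g]$.

**Galerkin's method on the interface.** Choose finite-dimensional spaces $\mathcal D_1\subset\mathcal D_2\subset\cdots\subset\mathcal D$ whose union is dense in $\mathcal D$ for the $H^2(\omega)$ norm. We seek $g_n\in\mathcal D_n$ such that
$$\mathcal B(R[F,g_n],g)=0\qquad\text{for all }g\in\mathcal D_n.\tag{23}$$
This is a square linear system. For any solution, taking $g=g_n$ shows that Proposition 4 applies. If $F=0$, the proposition gives $U=0$, and hence $g_n=u_1|_\omega=0$. So (23) is uniquely solvable for every $F$.

By Proposition 4, (8) and (9), the corresponding partial solutions are bounded in $H^1_{\tan}\times H^1\times H^{3/2}$, with $(q,u_1)$ bounded in $H^1$. A subsequence converges weakly in these spaces. The equations and traces are linear and continuous, so the limit is a partial solution. Its defect satisfies
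$$R\in H^{1/2}(\omega),\qquad R=0\ \text{ for }t<0,\qquad\mathcal B(R,g)=0\ \text{ for all }g\in\mathcal D .$$

**The defect vanishes.** Let $r(t,\xi)$ be the Fourier transform of $R_\gamma$ in $x'$, and put $\lambda=(\gamma^2+|\xi|^2)^{1/2}$. Test with products $g_\gamma=\theta(t)\psi(x')$. For almost every $\xi$ we get $\partial_t^2r=\lambda^2r$ on $(0,T)$. Since $\theta(T)$ is arbitrary and $\theta'(T)=0$, we also get $\partial_tr(T,\xi)=0$. Thus
$$r(t,\xi)=a(\xi)\cosh\big(\lambda(T-t)\big)\quad(0<t<T),\qquad r(t,\xi)=0\quad(t<0).$$
For almost every $\xi$, the function $r(\cdot,\xi)$ lies in $H^{1/2}(-\infty,T)$, and such a function cannot jump. Explicitly,
$$\int_0^T\frac{|r(t,\xi)|^2}{t}\,dt=\int_0^T\!\!\int_{-\infty}^0\frac{|r(t,\xi)-r(s,\xi)|^2}{|t-s|^2}\,ds\,dt<\infty .$$
This forces $a(\xi)=0$. Hence $R=0$, which proves (a).

**Part (b).** Put $d=\operatorname{div}h$. Since $\partial_1h_1=d-\operatorname{div}'h$, by (2) and (4) it suffices to show $\gamma\|d\|\le C\|F\|_{\tan}$. Only the case $F_h=0$ needs proof. The divergence of (12) is then
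$$(D+\operatorname{div}w-\mu)\,d=\operatorname{div}(bF_q)+h\cdot\nabla\mu .$$
Because $b_1=O(\sigma)$, the right side has $\|\cdot\|$ norm at most $C\|F\|_{\tan}$. The function $d$ is locally square integrable in $\{x_1>0\}$, and the flow of $w$ preserves this open set. Integration along the flow from $t=0$ gives the required bound.

**Part (c).** By (13), the constraints (5) hold for all $t$ if and only if $G(t)\in\mathcal G^\perp$ for almost every $t$. This says that $G$ is divergence free and tangent to $\Gamma$. $\blacksquare$

## Appendix. Proof of Lemma 2

Uniqueness follows from (7). For existence we use Lions' variant of the Lax–Milgram argument [L].

Extend the coefficients so that they are constant in $t$ for $t<0$ and for $t>T$. Fix a large $\gamma$, and extend $F_\gamma$ evenly across $t=T$. We work on $\mathbb R\times\Omega$, with the unweighted $L^2$ product and the norm
$$|||V|||^2=\gamma^2\|V\|_{L^2}^2+\sum_j\|Z_jV\|_{L^2}^2 .$$
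Here functions are not required to vanish for $t<0$. Let $\mathcal V$ be the space of $H^3$ functions satisfying the boundary condition, and put $P=\gamma^2-\sum_jZ_j^2$. For $\phi\in\mathcal V$, the functions $Z_j\phi$ and $P\phi$ satisfy the boundary condition too.

The operators $\tilde Z_j=-Z_j^*$ satisfy $\tilde Z_j\partial_1=\partial_1Z_j$. Therefore $\|\tilde Z_j\mathcal L_\gamma\phi-\mathcal L_\gamma Z_j\phi\|_{L^2}\le C|||\phi|||$. Let $\mathcal L_\gamma^*$ be the formal adjoint. By (7), whose boundary term now vanishes,
$$
(\phi,\mathcal L_\gamma^*P\phi)=\gamma^2(\mathcal L_\gamma\phi,\phi)+\sum_j(\tilde Z_j\mathcal L_\gamma\phi,Z_j\phi)\ge(c\gamma-C)|||\phi|||^2 .
$$
So the norm of $\mathcal L_\gamma^*P\phi$ in the dual of $H^1_{\tan}$ is at least $|||\phi|||$. Also $|(F_\gamma,P\phi)|\le C|||F_\gamma|||\,|||\phi|||$. The map $\mathcal L_\gamma^*P\phi\mapsto(F_\gamma,P\phi)$ is thus a bounded functional on a subspace of that dual. The Riesz theorem gives $V_\gamma\in H^1_{\tan}$ with
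$$(V_\gamma,\mathcal L_\gamma^*\Theta)=(F_\gamma,\Theta)\qquad\text{for all }\Theta\in P\mathcal V.\tag{24}$$

We claim that $P\mathcal V$ contains every $\Theta\in C_c^\infty(\mathbb R\times\overline\Omega)$ that satisfies the boundary condition. The commuting fields $Z_j$ generate flows $e^{s\cdot Z}$, $s\in\mathbb R^4$, which preserve that condition. They satisfy $\|\Theta\circ e^{s\cdot Z}\|_{H^3}\le Ce^{C|s|}\|\Theta\|_{H^3}$. Let $E$ be the decaying fundamental solution of $\gamma^2-\Delta$ on $\mathbb R^4$. It is integrable, and it is $O(e^{-\gamma|s|})$ at infinity. For large $\gamma$, the function
$$\phi=\int_{\mathbb R^4}E(s)\,\Theta\circ e^{s\cdot Z}\,ds$$
therefore belongs to $\mathcal V$. It satisfies $P\phi=\int E(s)\,(\gamma^2-\Delta_s)(\Theta\circ e^{s\cdot Z})\,ds=\Theta$, which proves the claim.

Now (24) gives $\mathcal L_\gamma V_\gamma=F_\gamma$, and hence $\mathcal EV_\gamma\in H^1$. If $\mathcal E\ne0$, Green's formula in (24) gives $\int_{x_1=0}V_\gamma^{(2)}\Theta^{(1)}=0$ for all such $\Theta$. This is the boundary condition. Finally, (7) on the time interval $(-\infty,0)$ shows that $V=0$ there. $\square$
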